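\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The ghost recursion for random bipartite matching: A proof without nesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Johan W\"astlund recently found a recursion for the moment generating function of the minimum cost of a bipartite matching with exponential edge costs. It involves an extra ``ghost'' vertex that may be matched any number of times. We give a short, self-contained proof of the full recursion. The vertices left unused on the ghost's side of the graph can be merged into the ghost without changing the optimal solution. This allows us to read off all the equations of the recursion by comparing coefficients in a single elementary identity. The proof needs no information about how optimal matchings of different sizes are related.
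\end{abstract}

\section{Introduction} \label{S:intro}

Few random optimization problems can be solved exactly at finite size. Bipartite matching with exponential edge costs is one of them, and it is now known that even the distribution of the optimal cost can be computed from a simple recursion. Our purpose is to give that recursion a correspondingly simple proof.

\subsection{Exact results for minimum cost matching}

Let $C_n$ be the minimum cost of a perfect matching in $K_{n,n}$ when the edge costs are independent and exponential of mean 1. David Aldous \cite{A01} proved that $\E(C_n)\to\pi^2/6$. The sharper statement
\[ \E(C_n) = 1+\frac14+\dots+\frac1{n^2} \]
was conjectured by Giorgio Parisi \cite{P98}. It was established by Svante Linusson and Johan W\"astlund \cite{LW04} and by Chandra Nair, Balaji Prabhakar and Mayank Sharma \cite{NPS05}. W\"astlund later gave a short proof \cite{W09} and determined the variance \cite{W10}. For uniform edge costs, Gilles Mordant \cite{M26} has recently obtained a central limit theorem by analyzing the optimal dual variables.

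Sven Erick Alm and Gregory Sorkin \cite{AS02} computed the whole distribution of the minimum cost for matchings of at most four edges. The general case was settled by W\"astlund's recursion \cite[Theorem~8]{W26}, which we state in Section~\ref{S:recursion}.

\subsection{The earlier proof and the present one}

The only earlier proof of the recursion that we know of is the one in \cite{W26}. It follows the optimal matching as its size grows from $k-1$ to $k$ and a vertex is added to the graph. Two arguments with alternating paths give a locality lemma and a version of the nesting lemma of Marshall Buck, Clara Chan and David Robbins \cite{BCR02}, and both are adapted to the ghost vertex. They are then used to find the conditional distribution of the newly matched vertex, and to show that it is independent of the cost. This is combined with an asymptotic integration over the cost of one ghost edge.

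Our proof dispenses with nesting and with the analysis of the newly matched vertex. We keep the integration, but only in its crudest form, summed over the number of ghost edges. The individual equations are recovered from the sum by trading ordinary vertices for ghost rate and comparing coefficients. This step is, as far as we know, new. Its only combinatorial input takes the place of locality, and is the familiar principle that a slack constraint of a linear program can be dropped.

The other ideas are borrowed. The ghost vertex comes from \cite{W09, W26} and has its roots in \cite{BCR02}. Lemma~\ref{L:integration} is an exact, summed version of \cite[Lemma~1]{W26}. Replacing the edges to unused vertices by their minimum is the idea behind the auxiliary matrix of \cite{BCR02}, where it is justified by nesting, and it also appears in \cite[Lemma~6]{W26}. Lemma~\ref{L:rounding} is classical. We prove everything that we use.

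\section{The recursion} \label{S:recursion}

\subsection{Matchings with a ghost vertex}

Let $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_n\}$, let $g$ be an additional vertex called the \emph{ghost}, and join every vertex of $A+g$ to every vertex of $B$. The edge costs are independent exponential variables. The \emph{ordinary} edges, those from $A$, have rate 1. The \emph{ghost} edges, those from $g$, have rate $h>0$, that is, mean $1/h$.

A \emph{$k$-matching} is a set of $k$ edges with at most one edge at each vertex of $A\cup B$. Since there is no restriction at $g$, such a set exists whenever $0\le k\le n$, for every $m\ge 0$. Almost surely distinct edge sets have distinct total costs, and we assume this throughout.

Let $C_{k,m,n}$ be the cost of the cheapest $k$-matching, and let $I_{k,m,n}(d)$ be the indicator of the event that this matching has exactly $d$ ghost edges. For a complex number $t$ with $\operatorname{Re}(t)\le 0$, which we suppress from the notation, put
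\begin{equation} \label{G}
G^{(d)}_{k,m,n}(h) = \frac1{h^d}\,\E\big[\exp(t\,C_{k,m,n})\, I_{k,m,n}(d)\big].
\end{equation}
For $k\le\min(m,n)$, the \emph{ghost generating functions} of \cite{W26} are
\begin{equation} \label{F}
F^{(d)}_{k,m,n} = \lim_{h\to 0} G^{(d)}_{k,m,n}(h).
\end{equation}
The existence of these limits will be part of what we prove. As $h\to0$ the ghost costs tend to infinity, so by bounded convergence $F^{(0)}_{k,m,n}$ is the moment generating function of the minimum cost of a $k$-matching in $K_{m,n}$.

\subsection{The equations}

By definition $F^{(0)}_{0,m,n}=1$, and $F^{(d)}_{k,m,n}=0$ unless $0\le d\le k$. The same is true of $G$. For $1\le k\le\min(m,n)$, the recursion states that
\begin{equation} \label{rec0}
F^{(0)}_{k,m,n} = \frac tn\, F^{(1)}_{k,m,n} + F^{(0)}_{k-1,m,n-1},
\end{equation}
and that for $1\le d\le k$,
\begin{multline} \label{recd}
F^{(d)}_{k,m,n} = \left(1-\frac{d\,t}{(m-k+d)\,n}\right)^{-1}\\
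\cdot\left(\frac{F^{(d-1)}_{k-1,m,n-1}}{m-k+d} + \frac{(d+1)\,t}{n}\,F^{(d+1)}_{k,m,n} + F^{(d)}_{k-1,m,n-1}\right).
\end{multline}

\subsection{Example: 2 by 2 perfect matching}

The functions are computed in order of increasing $k$, and for each $k$ in order of decreasing $d$. With $m=2$ we get $F^{(1)}_{1,2,1}=1/(2-t)$ and $F^{(0)}_{1,2,1}=2/(2-t)$, and then
\[
F^{(2)}_{2,2,2}=\frac1{(2-t)^2},\qquad
F^{(1)}_{2,2,2}=\frac{4(3-t)}{(2-t)^3},\qquad
F^{(0)}_{2,2,2}=\frac{2(4-t)}{(2-t)^3}.
\]
The last function corresponds to the density $2x(1+x)e^{-2x}$. This agrees with a direct calculation: the two perfect matchings of $K_{2,2}$ are disjoint, so the probability that both cost more than $x$ is $(1+x)^2e^{-2x}$.

\section{Proof of the recursion} \label{S:proof}

The rate $h$ stays positive until the last step. Although the recursion concerns $m\ge k$, it is essential that the lemmas hold for all $m\ge0$. We write $N$ for the cheapest $k$-matching.

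\subsection{An identity from one ghost edge}

\begin{Lemma}[Integration] \label{L:integration}
For $1\le k\le n$,
\begin{equation} \label{integration}
\sum_{d=0}^{k} h^d\, G^{(d)}_{k,m,n}(h)
= \sum_{d=0}^{k-1} h^d\left(G^{(d)}_{k-1,m,n-1}(h) + \frac{(d+1)\,t}{n}\,G^{(d+1)}_{k,m,n}(h)\right).
\end{equation}
\end{Lemma}

\begin{proof}
Let $C$ be the cost of $N$, let $D$ be its number of ghost edges, and let $C'$ be the minimum cost of a $(k-1)$-matching that avoids $b_n$. By \eqref{G}, the claim is that
\[ \E\big[e^{tC}\big] = \E\big[e^{tC'}\big] + \frac{t}{hn}\,\E\big[D\,e^{tC}\big]. \]

Condition on all costs except the cost $X$ of the edge $gb_n$. The cheapest $k$-matching with this edge costs $C'+X$. The cheapest one without it costs $C'+\tau$ for some $\tau\in[0,\infty]$, because every $k$-matching contains a $(k-1)$-matching that avoids $b_n$. Thus $C=C'+\min(X,\tau)$, and
\[ e^{tC}-e^{tC'} = t\int_0^\tau e^{t(C'+x)}\,\mathbf 1\{X>x\}\,dx. \]
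Now $\mathbb P(X>x)=e^{-hx}$ is $1/h$ times the density of $X$, and $X<\tau$ means that $gb_n\in N$. Taking expectations therefore gives
\[ \E\big[e^{tC}\big]-\E\big[e^{tC'}\big] = \frac th\,\E\big[e^{tC}\,\mathbf 1\{gb_n\in N\}\big]. \]
By symmetry among the $n$ ghost edges, the last indicator can be replaced by $D/n$.
\end{proof}

\subsection{Merging the unused vertices into the ghost}

A \emph{fractional $k$-matching} is an assignment of nonnegative weights to the edges, with total weight $k$, such that the weights at each vertex of $A\cup B$ sum to at most 1. Its cost is the weighted sum of the edge costs. We recall a case of the integrality theorem for network flows (see for instance \cite{S03}), together with its standard proof.

\begin{Lemma}[Rounding] \label{L:rounding}
No fractional $k$-matching is cheaper than $N$.
\end{Lemma}

\begin{proof}
Join a source to all of $A+g$ and a sink to all of $B$, and extend the weights to a flow of value $k$. The net flow at every vertex is an integer, so no vertex meets exactly one edge with non-integer flow. If there are such edges, they therefore contain a cycle. Push flow around this cycle, in a direction that does not increase the cost, until the flow on one of its edges first becomes an integer. All constraints still hold, since their bounds are integers. Repeating this, we reach a $k$-matching without having increased the cost.
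\end{proof}

The next lemma says that, apart from a binomial coefficient, $G^{(d)}_{k,m,n}(h)$ depends on $m$ and $h$ only through their sum.

\begin{Lemma}[Merging] \label{L:merging}
For $0\le k\le n$ and $0\le j\le\min(k,m)$,
\begin{equation} \label{merging}
G^{(k-j)}_{k,m,n}(h) = \binom mj\, G^{(k-j)}_{k,j,n}(m+h-j).
\end{equation}
\end{Lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. Fix a set $R\subseteq A$ of size $j$. Let $N_R$ be the cheapest set of $k$ edges with at most one edge at each vertex of $R\cup B$. In other words, we drop the constraints at $A\setminus R$.

We claim that if either $N$ or $N_R$ avoids $A\setminus R$, then $N=N_R$. If $N_R$ does, then it is a $k$-matching and the claim is clear. If $N$ does, then
\[ \Big(1-\frac1k\Big)\mathbf 1_N + \frac1k\,\mathbf 1_{N_R} \]
is a fractional $k$-matching, since $N_R$ has only $k$ edges in all. By Lemma~\ref{L:rounding}, $N_R$ is then no cheaper than $N$, and again $N=N_R$.

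Now merge $(A\setminus R)+g$ into a single ghost, keeping for each $b\in B$ only its cheapest edge to this set. The result is an instance of our model with $j$ ordinary vertices and ghost rate $r=m+h-j$, and its cheapest $k$-matching is $N_R$. The minimum of independent exponential variables is independent of where it is attained. Hence, given all costs in the merged instance, each of its ghost edges comes from $g$ with probability $h/r$, independently of the others.

By the claim, the set of vertices of $A$ matched by $N$ is $R$ if and only if the same holds for $N_R$, and the two costs are then equal. This happens precisely when $N_R$ has $k-j$ ghost edges in the merged instance and all of them come from $g$. So this event contributes
\[ \Big(\frac hr\Big)^{k-j}\cdot r^{k-j}\,G^{(k-j)}_{k,j,n}(r) \]
to $\E[\exp(t\,C_{k,m,n})]$. Summing over the $\binom mj$ choices of $R$ and dividing by $h^{k-j}$ gives \eqref{merging}.
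\end{proof}

\subsection{Comparing coefficients} \label{S:comparing}

Fix $1\le k\le n$ and a real number $s>k$, and consider all the models with $m+h=s$. Write $(m)_j=m(m-1)\cdots(m-j+1)$. By Lemma~\ref{L:merging} there are numbers $\alpha_0,\dots,\alpha_k$ and $\beta_0,\dots,\beta_{k-1}$, \emph{the same for all these models}, such that
\begin{align}
G^{(k-j)}_{k,m,n}(h) &= (m)_j\,\alpha_j, \label{alpha}\\
G^{(k-1-j)}_{k-1,m,n-1}(h) + \frac{(k-j)\,t}{n}\,G^{(k-j)}_{k,m,n}(h) &= (m)_j\,\beta_j. \label{beta}
\end{align}
These equations hold also for $j>m$, when no matching has $j$ ordinary edges and both sides vanish. Lemma~\ref{L:integration} now reads
\[ \sum_{j=0}^k (m)_j\,h^{k-j}\,\alpha_j = \sum_{j=0}^{k-1}(m)_j\,h^{k-1-j}\,\beta_j. \]
Since $h+(m-j)=s-j$, we have
\[ (m)_j\,h^{k-1-j} = \frac{(m)_j\,h^{k-j} + (m)_{j+1}\,h^{k-j-1}}{s-j}. \]
Substituting this on the right and setting $\beta_{-1}=\beta_k=0$, we obtain
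\[ \sum_{j=0}^k (m)_j\,h^{k-j}\left[\alpha_j-\frac{\beta_j}{s-j}-\frac{\beta_{j-1}}{s-j+1}\right]=0. \]
Take $m=0,1,\dots,k$ in turn, with $h=s-m>0$. The factor $(m)_j\,h^{k-j}$ is zero for $j>m$ and nonzero for $j=m$, so the brackets vanish one after the other:
\begin{equation} \label{coefficients}
\alpha_j=\frac{\beta_j}{s-j}+\frac{\beta_{j-1}}{s-j+1},\qquad 0\le j\le k.
\end{equation}

It remains to change notation. Given $m\ge k$, $h>0$ and $0\le d\le k$, apply \eqref{coefficients} with $s=m+h$ and $j=k-d$, and multiply by $(m)_j$. Put $w=m-k+d$, so that $s-j=w+h$, and $(m)_j=(w+1)\,(m)_{j-1}$ if $j\ge1$. By \eqref{alpha} and \eqref{beta}, with every $G$ evaluated at $h$,
\begin{multline} \label{exact}
G^{(d)}_{k,m,n} = \frac1{w+h}\left(G^{(d-1)}_{k-1,m,n-1}+\frac{d\,t}{n}\,G^{(d)}_{k,m,n}\right)\\
+\frac{w+1}{w+1+h}\left(G^{(d)}_{k-1,m,n-1}+\frac{(d+1)\,t}{n}\,G^{(d+1)}_{k,m,n}\right).
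\end{multline}

If $d=0$, the first parenthesis is zero. If $d\ge1$, then $w\ge1$, and collecting the terms with $G^{(d)}_{k,m,n}$ on the left gives it the coefficient $1-dt/((w+h)n)$, whose real part is at least 1. In both cases $G^{(d)}_{k,m,n}$ is a linear combination of $G^{(d+1)}_{k,m,n}$ and functions with $k-1$ in place of $k$, with coefficients that converge as $h\to0$. By induction on $k$, and for each $k$ by downward induction on $d$, all the limits \eqref{F} exist. Letting $h\to 0$ in \eqref{exact} gives \eqref{rec0} and \eqref{recd}. We have proved the following.

\begin{Thm}[W\"astlund \cite{W26}] \label{T:main}
For $1\le k\le\min(m,n)$, the ghost generating functions $F^{(d)}_{k,m,n}$ exist. They satisfy \eqref{rec0}, and \eqref{recd} for $1\le d\le k$. In particular they are rational functions of $t$.
\end{Thm}

\section{Observations}

\subsection{Other values of $t$}

Like the proof in \cite{W26}, ours relies on convergence for $\operatorname{Re}(t)\le0$, and nothing is lost by this. Equation \eqref{exact} shows that for $m\ge k$ and each fixed $h$, $G^{(d)}_{k,m,n}(h)$ is rational in $t$. By analytic continuation, \eqref{G} agrees with this rational function wherever the expectation converges. The passage to the limit then works at every $t$ except the finitely many positive values at which a factor inverted in \eqref{recd} vanishes at some stage of the recursion.

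\subsection{Ghost generating functions without a limit}

Suppose that $w=m-k+d>0$, which excludes only the case $d=0$, $k=m$. The function \eqref{G} is continuous in $h>0$, since the integrand is a bounded function of the edge costs and their density is continuous in $L^1$ as a function of $h$. Letting $h\to0$ in Lemma~\ref{L:merging} therefore gives
\[ F^{(d)}_{k,m,n} = \binom{m}{k-d}\,G^{(d)}_{k,k-d,n}(w). \]
Up to an explicit factor, the ghost generating function is thus an ordinary expectation in a smaller graph, where a ghost of rate $w$ stands for the $w$ unused vertices of $A$.

\begin{thebibliography}{99}

\bibitem{A01} D.~J. Aldous, The $\zeta(2)$ limit in the random assignment problem, \emph{Random Structures Algorithms} 18 (2001), 381--418.

\bibitem{AS02} S.~E. Alm and G.~B. Sorkin, Exact expectations and distributions for the random assignment problem, \emph{Combin. Probab. Comput.} 11 (2002), 217--248.

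\bibitem{BCR02} M.~W. Buck, C.~S. Chan and D.~P. Robbins, On the expected value of the minimum assignment, \emph{Random Structures Algorithms} 21 (2002), 33--58.

\bibitem{LW04} S. Linusson and J. W\"astlund, A proof of Parisi's conjecture on the random assignment problem, \emph{Probab. Theory Related Fields} 128 (2004), 419--440.

\bibitem{M26} G. Mordant, A central limit theorem for the random assignment problem, arXiv:2608.05123 (2026).

\bibitem{NPS05} C. Nair, B. Prabhakar and M. Sharma, Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures, \emph{Random Structures Algorithms} 27 (2005), 413--444.

\bibitem{P98} G. Parisi, A conjecture on random bipartite matching, arXiv:cond-mat/9801176 (1998).

\bibitem{S03} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{W09} J. W\"astlund, An easy proof of the $\zeta(2)$ limit in the random assignment problem, \emph{Electron. Commun. Probab.} 14 (2009), 261--269.

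\bibitem{W10} J. W\"astlund, The mean field traveling salesman and related problems, \emph{Acta Math.} 204 (2010), 91--150.

\bibitem{W26} J. W\"astlund, Moment generating functions in combinatorial optimization: Bipartite matching, arXiv:2602.07563 (2026).

\end{thebibliography}

\end{document}
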